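\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\Hf}{\mathrm H}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\PPC}{\mathsf{PPC}}
\newcommand{\cl}{\text{\normalfont Z*-cl}}

\title{Covering Weight-Determined Sets of Uniform Grids\\ in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the least degree of a polynomial that vanishes on a given union of weight layers of a uniform grid, but not on the whole grid, over any field in which the grid embeds. Venkitesh solved this problem in characteristic zero. In characteristic $p$, the size of a set of weights is replaced by the size of its largest subset that is evenly spread modulo every power of $p$.

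We also determine the affine Hilbert function and the finite-degree Z*-closure of every union of layers, through an explicit block diagonal form of the evaluation matrix. Both become computable in time polynomial in the largest weight. Earlier results on them in positive characteristic treated special families of symmetric subsets of the Boolean cube. The general formulas involve ranks of small explicit matrices. We reduce them to counting formulas in two broad ranges, and show that outside these ranges the answer can depend on a multiplicative congruence among the weights.
\end{abstract}

\tableofcontents

\section{Introduction and overview}

\paragraph{Notations.} We write $[a,b]$ for an interval of integers, $E+r$ for a translate of $E\subseteq\Z$, and $e_i$ for the $i$-th unit vector.

\medskip
Let $\F$ be a field of characteristic $p\ge0$, and consider the uniform grid
\[
G=[0,m_1]\times\cdots\times[0,m_n],\qquad m_i\ge1,\qquad m_i<p\ \text{ if } p>0 .
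\]
The last condition says exactly that the points of $G$ remain distinct in $\F^n$. The Boolean cube satisfies it for every $p$. Put
\[
N=\sum_i m_i,\qquad \kappa=\min\big\{N-\max_i m_i,\ \lfloor N/2\rfloor\big\}.
\]
The \emph{weight} of $x\in G$ is the integer $\wt(x)=\sum_i x_i$. The \emph{layer} $\ul w$ consists of the points of weight $w$, and the \emph{weight-determined set} $\ul E$ is the union of the layers with $w\in E$.

\subsection{The covering problem in characteristic $p$}

Let $E\subsetneq[0,N]$, and consider the polynomials over $\F$ that vanish on $\ul E$. Such a polynomial is a \emph{nontrivial cover} if it is nonzero somewhere on $G$. It is a \emph{proper cover} if it is nonzero somewhere on each layer outside $E$. The least degrees are denoted by $\PC_G(E)$ and $\PPC_G(E)$.

For $p=0$, Venkitesh~\cite{V21} determined both degrees, along with the Hilbert functions and closures discussed below. The main formula there is
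\begin{equation}\label{eq:zero}
\PC_G(E)=\min\big\{r+|E\cap[r,N-r]|\ :\ 0\le r\le\kappa,\ [r,N-r]\not\subseteq E\big\}.
\end{equation}
Positive characteristic is left open in that paper. There \eqref{eq:zero} can be far from the truth: for $p=2$, a linear polynomial covers all the even layers of the cube.

Call a finite set $B\subseteq\Z$ \emph{balanced} if, for every $j\ge1$, the numbers of its elements in any two residue classes modulo $p^j$ differ by at most one. When $p=0$, call every finite set balanced. For finite $A\subseteq\Z$ and $s\ge0$, define
\[
\beta(A)=\max\{|B|:B\subseteq A\text{ balanced}\},\qquad
\eta_s(A)=\max\{|A\cap B|:B\subseteq\Z\text{ balanced},\ |B|=s\}.
\]
Both are given by short recursions on base-$p$ digits (Lemma~\ref{lem:balanced}).

\begin{theorem}[Nontrivial covers]\label{thm:PC}
In every characteristic, and for every $E\subsetneq[0,N]$,
\[
\PC_G(E)=\min\big\{r+\beta(E\cap[r,N-r])\ :\ 0\le r\le\kappa,\ [r,N-r]\not\subseteq E\big\}.
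\]
This number can be computed with $O(N\log N)$ operations on $O(\log N)$-bit integers.
\end{theorem}

For $p=0$ or $p>N$, this is \eqref{eq:zero}. In the rest of the introduction we assume $p>0$.

\subsection{Affine Hilbert functions}

Let $V_d(G)$ be the space of functions $G\to\F$ given by polynomials of degree at most $d$. The \emph{affine Hilbert function} $\Hf_d(E)$ is the dimension of its restriction to $\ul E$. We express it through a sequence of square matrices $B_0,B_1,\dots$ over $\F_p$ that do not depend on the grid. The rows and columns of $B_m$ have a common index set, and each index has a \emph{weight} in $[0,m]$.

\begin{itemize}
\item For $m\le p-1$, the indices are $[0,m]$, each being its own weight, and $B_m(i,y)=\binom yi$.
\item For $m=p-1+a$ with $1\le a\le p-1$, the indices form the disjoint union of $I_0=[0,p-1]$ and $I_1=[a,a+p-1]$. Again each is its own weight. With respect to this partition,
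\[
B_m(i,y)=\begin{pmatrix}\binom yi&\binom yi\binom{y-a}{p-a}\\[2mm]0&\binom{y-a}{i-a}\end{pmatrix}.
\]
\item For $m\ge2p-1$, write $m=m'+pm''$ with $p-1\le m'\le2p-2$. Then $B_m$ is the Kronecker product $B_{m'}\otimes B_{m''}$, and the index $(i,j)$ has weight $\wt(i)+p\wt(j)$.
\end{itemize}

Let $h_m(d,E)$ be the rank of the submatrix of $B_m$ whose rows have weight at most $d$ and whose columns have weight in $E$. Let $\tau_m(z)=\sum_i z^{\wt(i)}$, summed over the indices of $B_m$. Since $\tau_m(0)=1$, there are unique integers $t_0=1,t_1,\dots,t_\kappa$ with
\begin{equation}\label{eq:t}
\prod_{i=1}^n(1+z+\cdots+z^{m_i})\equiv\sum_{r=0}^\kappa t_r\,z^r\,\tau_{N-2r}(z)\pmod{z^{\kappa+1}}.
\end{equation}

\begin{theorem}[Affine Hilbert functions]\label{thm:H}
The $t_r$ are nonnegative, and for all $d\ge0$ and $E\subseteq[0,N]$,
\[
\Hf_d(E)=\sum_{r=0}^\kappa t_r\,h_{N-2r}(d-r,\,E-r).
\]
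The matrix $B_m$ has order at most $(m+1)^{1+\log_p2}\le(m+1)^2$.
\end{theorem}

For example, take $G=\{0,1\}^3$ and $p=2$. Then $t_0=1$, $t_1=2$, and $\Hf_1(\{0,2\})=1+2\cdot1=3$. This is the example used in~\cite{V21} to show that the characteristic-zero formula, which gives $4$, fails.

\subsection{Finite-degree Z*-closures and proper covers}

The \emph{degree-$d$ Z*-closure} $\cl_{G,d}(E)$ is the set of $w\in[0,N]$ such that every function in $V_d(G)$ that vanishes on $\ul E$ also vanishes on $\ul w$. On the Boolean cube it describes the usual degree-$d$ Zariski closure of $\ul E$. When $|\F|>N$, the number $\PPC_G(E)$ is the least $d$ for which this closure equals $E$ (Lemma~\ref{lem:bridge}).

\begin{theorem}[Closures]\label{thm:cl}
Let $d\ge0$, $E\subseteq[0,N]$ and $w\in[0,N]$. Then $w\notin\cl_{G,d}(E)$ if and only if
\begin{equation}\label{eq:jump}
h_{N-2r}\big(d-r,(E\cup\{w\})-r\big)>h_{N-2r}(d-r,E-r)\quad\text{for some }r\in[0,\kappa].
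\end{equation}
In particular, the closure depends on $\F$ and $G$ only through $p$, $N$ and $\kappa$. The Hilbert function, the closure, and (for $|\F|>N$) the degree $\PPC_G(E)$ are computable in time polynomial in $N$, uniformly in $p$.
\end{theorem}

The matrices can be eliminated when $E$ avoids the top $d$ weights or, by reflection, the bottom $d$ weights. Put $b_r=|\ul r|-|\ul{r-1}|$, so that $b_0=1$.

\begin{theorem}[One-sided sets]\label{thm:one}
Let $d\in[0,N]$ and $E\subseteq[0,N-d]$. Then
\[
\Hf_d(E)=\sum_{r=0}^{\min\{d,\kappa\}}b_r\,\eta_{d-r+1}(E\cap[r,N]).
\]
A weight $w\in[0,N]$ lies outside $\cl_{G,d}(E)$ if and only if, for some $r\in[0,\min\{d,w\}]$,
\[
\eta_{d-r+1}\big((E\cap[r,N])\cup\{w\}\big)>\eta_{d-r+1}(E\cap[r,N]).
\]
If $E\subseteq[d,N-d]$, it suffices to test $r=0$.
\end{theorem}

The matrices can also be eliminated, for every $E$, when $N\le2p-1$ (Proposition~\ref{prop:small}). This includes all grids with $\kappa<\lfloor N/2\rfloor$, which are the lopsided grids of~\cite{V21}. For larger $N$, arithmetic in $\F_p$ enters the answer.

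\begin{theorem}[Proper covers detect a congruence]\label{thm:arith}
Let $p\ge7$, $N=3p-3$ and $|\F|>N$. Let $C,C'\subseteq[0,p-3]$ be disjoint sets of the same size $c\ge2$, with $0\in C$. Put $E=(C+p)\cup C'\cup(C'+2p)$. Then
\[
\PPC_G(E)\le p+c-2\quad\Longleftrightarrow\quad
\prod_{x\in C}\frac{x+1}{x+2}=\prod_{x\in C'}\frac{x+1}{x+2}\ \text{ in }\F_p .
\]
\end{theorem}

Thus, on $\{0,1\}^{18}$ over a large field of characteristic $7$, the set $\{2,4,7,8,16,18\}$ has a proper cover of degree at most $7$, while $\{2,3,7,8,16,17\}$ has none.

\subsection{How the results are proved}

The evaluation matrix of $G$ is the matrix of one unipotent element of $\mathrm{SL}_2$ acting on a tensor product of Weyl modules. The layers are the torus weight spaces. In characteristic $p$ this module need not be semisimple, but the condition $m_i<p$ makes it a \emph{tilting} module. We compute the matrix of the unipotent element on each indecomposable tilting module, and obtain the $B_m$. Decomposing the module then block diagonalizes the evaluation matrix without mixing layers.

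A second, elementary ingredient is a pair of operators that move functions between $G$ and a smaller grid. They prove Theorem~\ref{thm:PC}, and they remove the multiplicities $t_r$ from the closure criterion.

\subsection{Related work}

\paragraph{Polynomial covering.} The closest work is~\cite{V21}, which extends~\cite{V22} and whose terminology we use. On the Boolean cube, $\PC_G(E)$ is also known as immunity. Liu and Feng~\cite{LF} over $\F_2$, and Beck and Li~\cite{BL} over any field, reduced its computation to symmetric polynomials on subcubes. Beck and Li solved the resulting linear system for arithmetic progressions by a Vandermonde determinant. Our proof of Theorem~\ref{thm:PC} extends their reduction to grids and solves the system for all sets. Balanced sets and the determinant criterion in Lemma~\ref{lem:balanced} are known from the theory of integer-valued polynomials; see Volkov and Petrov~\cite{VP}.

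\paragraph{Hilbert functions and closures.} Bernasconi and Egidi~\cite{BE} found the Hilbert functions of symmetric subsets of the cube in characteristic zero. In characteristic $p$, single layers are covered by work of Wilson~\cite{W} and of Friedl and R\'onyai~\cite{FR}. Felszeghy, Heged\H{u}s and R\'onyai~\cite{FHR} treated intervals of weights repeated modulo a power of $p$. The problem for arbitrary symmetric sets is posed in~\cite{V21}, and the corresponding problem for closures is posed by Srinivasan and Venkitesh~\cite{SV}.

The latter paper determines the closure of a single layer. It also shows that symmetric polynomials determine the closure of $E\subseteq[d,n-d]$ when $n\ge4p^\ell-1$, where $p^\ell$ is the least power of $p$ exceeding $d$. The last sentence of Theorem~\ref{thm:one} removes that hypothesis on $n$ and holds on all grids. The basis used in its proof is a grid analogue of the one of Bier~\cite{Bier}.

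\paragraph{Representation theory.} The use of $\mathrm{SL}_2$ on products of chains is due to Proctor~\cite{P}. The structure theory of tilting modules is due to Ringel and Donkin~\cite{D}, and we quote it in Theorem~\ref{thm:tilt}. The operators of Lemma~\ref{lem:ops} are discrete versions of Cayley's $\Omega$-process and of multiplication by a bracket.

\paragraph{Organization of the paper.} Section~\ref{sec:pre} collects the elementary tools. Section~\ref{sec:H} proves the block form and Theorem~\ref{thm:H}. Section~\ref{sec:cl} treats closures and the counting formulas. Section~\ref{sec:cover} returns to covers and proves Theorems~\ref{thm:PC} and~\ref{thm:arith}. Section~\ref{sec:rem} records what is left open.

\section{Preliminaries}\label{sec:pre}

In this section $p\ge0$. From now on we allow sides with $m_i=0$. Layers with index outside $[0,N]$ are empty, and $V_d(G)=0$ for $d<0$.

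\subsection{Evaluation matrices and closures}

For $\alpha\in G$, the polynomial $\binom X\alpha=\prod_i\binom{X_i}{\alpha_i}$ is defined over $\F$ and has degree $\wt(\alpha)$. Define
\[
\Ev(\alpha,x)=\binom x\alpha\qquad(\alpha,x\in G).
\]
This matrix is unitriangular. Reducing a polynomial modulo the polynomials $\prod_{j=0}^{m_i}(X_i-j)$ does not raise its degree. Hence the rows with $\wt(\alpha)\le d$ form a basis of $V_d(G)$.

Let $\Ev_{D,E}$ be the submatrix with rows in $\ul D$ and columns in $\ul E$. Then $\Hf_d(E)=\rank\Ev_{[0,d],E}$, which depends on $\F$ only through $p$. The following lemma is as in~\cite{V21}.

\begin{lemma}\label{lem:bridge}
We have $w\notin\cl_{G,d}(E)$ if and only if $\Hf_d(E\cup\{w\})>\Hf_d(E)$. If $|\F|>N$ and $E\ne[0,N]$, then $\PPC_G(E)\le d$ if and only if $\cl_{G,d}(E)=E$.
\end{lemma}

\begin{proof}
The first claim is rank--nullity for the restriction maps on $V_d(G)$. For the second, let $W\subseteq V_d(G)$ be the space of functions vanishing on $\ul E$. For $w\notin E$, let $W_w\subseteq W$ be the subspace vanishing on $\ul w$. A proper cover of degree at most $d$ exists exactly when the $W_w$ do not cover $W$. There are at most $N+1\le|\F|$ of them, and a vector space is not a union of at most $|\F|$ proper subspaces. So a proper cover exists exactly when every $W_w$ is proper.
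\end{proof}

\subsection{Functions of the weight and balanced sets}

Let $P_s$ be the span of the functions $\Z\to\F$ given by $w\mapsto\binom wi$ with $0\le i<s$. It has dimension $s$, and it is translation invariant by the Vandermonde convolution.

\begin{lemma}\label{lem:sym}
For $\varphi:[0,N]\to\F$, we have $\varphi\circ\wt\in V_d(G)$ if and only if $\varphi$ is the restriction of a member of $P_{d+1}$.
\end{lemma}

\begin{proof}
Write $\varphi(w)=\sum_{i=0}^Nc_i\binom wi$. The Vandermonde convolution gives $\varphi(\wt(x))=\sum_{\alpha\in G}c_{\wt(\alpha)}\binom x\alpha$ on $G$. Every $i\in[0,N]$ is the weight of some $\alpha\in G$. So both conditions say that $c_i=0$ for $i>d$.
\end{proof}

\begin{lemma}\label{lem:balanced}
Let $A\subseteq\Z$ be finite and $s\ge0$.
\begin{enumerate}
\item[(a)] The restriction of $P_s$ to $A$ has dimension $\eta_s(A)$.
\item[(b)] Some nonzero member of $P_s$ vanishes on $A$ if and only if $s>\beta(A)$.
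\item[(c)] Let $p>0$, and put $A_x=\{y:x+py\in A\}$ for $x\in[0,p-1]$. With $\mu=\min_x\beta(A_x)$ and $0\le t<p$,
\[
\beta(A)=\sum_x\min\{\beta(A_x),\mu+1\},\qquad
\eta_{ps+t}(A)=\min\Big\{t+\sum_x\eta_s(A_x),\ \sum_x\eta_{s+1}(A_x)\Big\}.
\]
If $|A|\le1$, then $\beta(A)=|A|$ and $\eta_s(A)=\min\{s,|A|\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $B=\{w_1<\dots<w_s\}$, the Vandermonde determinant gives
\[
\det\left[\binom{w_k}{i}\right]_{0\le i<s,\ 1\le k\le s}=\prod_{k<l}\frac{w_l-w_k}{l-k}.
\]
This is a nonzero integer. For $p>0$, the $p$-adic valuation of the numerator is $\sum_{j\ge1}\sum_c\binom{n_{j,c}}2$, where $n_{j,c}$ counts the elements of $B$ in the class $c$ modulo $p^j$. By convexity, the inner sum is smallest exactly when the $n_{j,c}$ differ by at most one. The interval $[1,s]$, which gives the denominator, attains this minimum for every $j$. So the determinant is nonzero in $\F$ exactly when $B$ is balanced.

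The vectors $(\binom wi)_{i<s}$ with $w\in\Z$ span $\F^s$, and we have shown that the bases among them are indexed by the balanced $s$-sets. Every independent subfamily extends to such a basis, which proves (a).

(b) If $s>\beta(A)$, then $\eta_s(A)<s$, and (a) applies. If $s\le\beta(A)$, then restriction to $A$ is injective on $P_{\beta(A)}\supseteq P_s$. In the latter case $\eta_s(A)=s$, so $A$ has balanced subsets of every size up to $\beta(A)$.

(c) A set $B$ is balanced if and only if its parts $B_x$ are balanced and their sizes differ by at most one. Necessity is clear. For sufficiency, suppose that the sizes lie in $\{s,s+1\}$. Each class modulo $p^j$ then contains between $\lfloor s/p^j\rfloor$ and $\lceil(s+1)/p^j\rceil=\lfloor s/p^j\rfloor+1$ elements of each part.

Choosing the parts separately gives the formula for $\beta$. A balanced set of size $ps+t$ has $t$ parts of size $s+1$ and the others of size $s$. Since $\eta_{s+1}-\eta_s\in\{0,1\}$ by (a), the formula for $\eta$ follows. The case $|A|\le1$ is immediate.
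\end{proof}

\subsection{Contracting a grid}

Suppose that $i\ne j$ and $m_i,m_j\ge1$. Lowering both $m_i$ and $m_j$ by one gives a grid $G'$, which we call a \emph{contraction} of $G$. Its largest weight is $N-2$.

\begin{lemma}\label{lem:kappa}
A sequence of $r$ successive contractions of $G$ exists if and only if $r\le\kappa$.
\end{lemma}

\begin{proof}
A contraction lowers $N$ by two and each $N-m_l$ by at least one. So it lowers the nonnegative integer $\kappa$ by at least one.

Conversely, let $\kappa\ge1$, and contract two largest sides. Put $m=\max_lm_l$. If the largest side becomes $m-1$, both terms defining $\kappa$ drop by exactly one. Otherwise three sides were equal to $m$. Then $N\ge3m$, so $\lceil N/2\rceil\ge m+1$ and $N-2-m\ge\lfloor N/2\rfloor-1$. In either case $\kappa$ drops by only one.
\end{proof}

\begin{lemma}\label{lem:ops}
\begin{enumerate}
\item[(a)] Let $f\in V_d(G)$ be nonconstant on some layer. Then there are a contraction $G'$ and a nonzero $f'\in V_{d-1}(G')$ that vanishes on layer $w-1$ whenever $f$ vanishes on layer $w$.
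\item[(b)] Let $G'$ be any contraction and $f\in V_d(G')$. Then some $g\in V_{d+1}(G)$ has the following property: for every $w$, it vanishes on layer $w$ if and only if $f$ vanishes on layer $w-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Any two points of a layer are joined inside it by steps $x\mapsto x-e_i+e_j$. Hence $f(y+e_i)\ne f(y+e_j)$ for some $i\ne j$ and some $y$ in the contraction at $i,j$. Take $f'(y)=f(y+e_i)-f(y+e_j)$. The terms of degree $d$ cancel.

(b) Let $G'$ be the contraction at $i,j$, and set
\[
g(x)=x_i(m_j-x_j)\,f(x-e_i)-x_j(m_i-x_i)\,f(x-e_j).
\]
Whenever an argument of $f$ lies outside $G'$, its coefficient is zero. So $g$ is well defined and may be computed from any polynomial representing $f$. We have
\[
g=m_jx_if(x-e_i)-m_ix_jf(x-e_j)-x_ix_j\big(f(x-e_i)-f(x-e_j)\big),
\]
so $g\in V_{d+1}(G)$. Clearly $g$ vanishes on layer $w$ if $f$ vanishes on layer $w-1$.

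Otherwise, choose $y$ of weight $w-1$ with $f(y)\ne0$ and $y_i$ as large as possible. At $x=y+e_i$ the second term of $g$ is zero, so $g(x)=(y_i+1)(m_j-y_j)f(y)$. The first two factors lie in $[1,m_i]$ and $[1,m_j]$, so they are nonzero in $\F$.
\end{proof}

\section{Affine Hilbert functions of weight-determined sets}\label{sec:H}

In this section and the next, $p>0$. Ranks are unchanged by field extension, so in this section we work over an algebraically closed field $K\supseteq\F$.

\subsection{Tilting modules}

All modules are finite-dimensional rational $\mathrm{SL}_2(K)$-modules. The element $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ acts as $\sum_{j\ge0}t^jU_j$, where $U_j$ raises torus weights by $2j$ and $U_iU_j=\binom{i+j}iU_{i+j}$. Let $u=\sum_jU_j$ be the action for $t=1$. For every vector $v$,
\begin{equation}\label{eq:u}
u\,U_iv=\sum_{y\ge i}\binom yi\,U_yv .
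\end{equation}
In a module with largest torus weight $m$, a vector of torus weight $\lambda$ has \emph{level} $(m+\lambda)/2$. The Weyl module $\Delta(m)$ has a basis $U_0v,\dots,U_mv$, where $v$ has level $0$. In the matrix of $u$, the row of a basis vector lists the coordinates of its image.

A module is \emph{tilting} if both it and its dual have filtrations whose quotients are Weyl modules. We use the following published facts.

\begin{theorem}[{\cite{D}, \cite[Chapter II.E]{J}, \cite[Section 1]{DH}}]\label{thm:tilt}
\leavevmode
\begin{enumerate}
\item[(a)] Tensor products of tilting modules are tilting. Every tilting module is a direct sum of indecomposable tilting modules $T(m)$, $m\ge0$. The largest torus weight of $T(m)$ is $m$, with multiplicity one.
\item[(b)] For $m\le p-1$, we have $T(m)=\Delta(m)$. For $1\le a\le p-1$, there is an exact sequence
\[
0\to\Delta(p-1+a)\to T(p-1+a)\to\Delta(p-1-a)\to0.
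\]
\item[(c)] For $p-1\le m'\le2p-2$ and $m''\ge0$, we have $T(m'+pm'')\cong T(m')\otimes T(m'')^{\mathrm{Fr}}$, where $\mathrm{Fr}$ denotes the Frobenius twist.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:B}
The module $T(m)$ has a basis in which the matrix of $u$ is $B_m$, and in which the level of each basis vector is the weight of its index.
\end{proposition}

\begin{proof}
For $m\le p-1$ this is \eqref{eq:u}.

Let $m=p-1+a$ with $1\le a\le p-1$, and put $T=T(m)$. Write $U=U_1$, so that $U^j=j!\,U_j$ and $U^p=0$. We first show that $T$ is free over $R=K[U]/(U^p)$.

By Theorem~\ref{thm:tilt}, $T$ is a direct summand of $\Delta(p-1)\otimes\Delta(a)$. Let $v_0$ have level $0$ in $\Delta(p-1)$, and let $\xi$ run over a basis of $\Delta(a)$. Then $U^j(v_0\otimes\xi)$ equals $U^jv_0\otimes\xi$ plus terms of lower level in the first factor. So these vectors, for $0\le j<p$, form a basis, and the tensor product is free over $R$. Since $R$ is local, the summand $T$ is free too.

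By Theorem~\ref{thm:tilt}(b), the generating function of the levels of $T$ is
\[
(1+\cdots+z^{p-1+a})+(z^a+\cdots+z^{p-1})=(1+z^a)(1+\cdots+z^{p-1}).
\]
Lifting a homogeneous basis of $T/UT$ therefore gives free generators $v,v'$ of levels $0$ and $a$. Attach the vector $U_yv$ to $y\in I_0$, and the vector $U_{y-a}v'$ to $y\in I_1$. These vectors form a basis with the required levels.

Level $0$ is one-dimensional, so $v$ lies in the submodule $\Delta(m)$, and $U_pv\ne0$. Level $p$ is spanned by $U_{p-a}v'$. Rescale $v'$ so that $U_pv=U_{p-a}v'$. For $y\in[p,m]$ we have $\binom yp\equiv1\pmod p$, and hence
\[
U_yv=U_{y-p}U_pv=U_{y-p}U_{p-a}v'=\binom{y-a}{p-a}U_{y-a}v'.
\]
For $y\in[a,p-1]$, the coefficient $\binom{y-a}{p-a}$ is zero. Also $U_jv'=0$ for $j\ge p$, since there is no level above $m$. Substituting into \eqref{eq:u} gives exactly the rows of $B_m$.

For $m\ge2p-1$, use Theorem~\ref{thm:tilt}(c) and induction. The Frobenius twist multiplies levels by $p$. It leaves the matrix of $u$ unchanged, because Frobenius fixes $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
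\end{proof}

\subsection{The block form}

Let $M=\Delta(m_1)\otimes\cdots\otimes\Delta(m_n)$. Its product basis is indexed by $G$, and the vector indexed by $x$ has level $\wt(x)$. By \eqref{eq:u}, the matrix of $u$ in this basis is $\Ev$. Since every $m_i<p$, the module $M$ is tilting.

In a Weyl filtration of $M$, a quotient $\Delta(N-2r)$ contributes one dimension to each level in $[r,N-r]$. Hence, for $r\le N/2$,
\begin{equation}\label{eq:b}
\text{exactly $b_r$ quotients are isomorphic to }\Delta(N-2r).
\end{equation}
Moreover, $b_r=0$ for $\kappa<r\le N/2$. Indeed, if this range is nonempty and $m_1$ is the largest side, then $\kappa=N-m_1$. For each $w\in[\kappa,m_1]$, every choice of $x_2,\dots,x_n$ then extends uniquely to a point of weight $w$, so these layers have equal size.

\begin{theorem}[Block form]\label{thm:block}
After a change of basis inside each layer, $\Ev$ becomes block diagonal. For each $r\in[0,\kappa]$ there are $t_r$ blocks $B_{N-2r}$, with all their weights increased by $r$, and there are no other blocks. Consequently, for any $D,E\subseteq[0,N]$,
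\[
\rank\Ev_{D,E}=\sum_{r=0}^\kappa t_r\rank\,(B_{N-2r})_{D-r,\,E-r},
\]
where the subscripts specify the weights of the rows and columns retained.
\end{theorem}

\begin{proof}
All torus weights of $M$ have the parity of $N$, so $M$ is a direct sum of modules $T(N-2r)$. Each such summand has $\Delta(N-2r)$ among its Weyl quotients. By \eqref{eq:b}, only $r\le\kappa$ occurs.

A vector of level $\ell$ in $T(N-2r)$ has level $\ell+r$ in $M$. Taking the basis of Proposition~\ref{prop:B} in each summand gives the block form. Counting dimensions by level shows that the multiplicities satisfy \eqref{eq:t}, so they are the $t_r$.

Finally, $\Ev_{D,E}$ represents the map that restricts $u$ to the levels in $D$ and then projects to the levels in $E$. Its rank does not depend on the bases chosen inside the levels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
The formula is the case $D=[0,d]$ of Theorem~\ref{thm:block}. For the order of $B_m$, put $\gamma=1+\log_p2$, so that $p^\gamma=2p$. The bound $(m+1)^\gamma$ is clear for $m\le2p-2$. For $m=m'+pm''\ge2p-1$, induction bounds the order by
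\[
2p\,(m''+1)^\gamma=(pm''+p)^\gamma\le(m+1)^\gamma.\qedhere
\]
\end{proof}

If $p>N$, every block is a Pascal matrix and $t_r=b_r$. The formula becomes
\begin{equation}\label{eq:large}
\Hf_d(E)=\sum_{r=0}^{\min\{d,\kappa\}}b_r\min\{d-r+1,\ |E\cap[r,N-r]|\}.
\end{equation}
An integer matrix has the same rank over $\mathbb Q$ as modulo all large primes. So \eqref{eq:large} is also a form of the characteristic-zero Hilbert function found in~\cite{V21}.

\section{Finite-degree Z*-closures}\label{sec:cl}

\subsection{The general criterion}

\begin{proof}[Proof of Theorem~\ref{thm:cl}]
If $w\notin\cl_{G,d}(E)$, then \eqref{eq:jump} follows from Lemma~\ref{lem:bridge} and Theorem~\ref{thm:H}.

Conversely, suppose that \eqref{eq:jump} holds for some $r\le\kappa$. The multiplicity $t_r$ may be zero, so we pass to another grid. By Lemma~\ref{lem:kappa}, there is a grid $G'$ obtained from $G$ by $r$ contractions. Its largest weight is $N-2r$, so its block form contains an unshifted block $B_{N-2r}$.

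Adding columns cannot lower the rank of the other blocks. Hence, on $G'$, adjoining $w-r$ to $E-r$ raises the Hilbert function in degree $d-r$. By Lemma~\ref{lem:bridge}, some $f\in V_{d-r}(G')$ vanishes on the layers in $E-r$ but not on layer $w-r$. Applying Lemma~\ref{lem:ops}(b) $r$ times gives a member of $V_d(G)$ that vanishes on $\ul E$ but not on $\ul w$.

For the running time, we may assume $p\le N$, since otherwise \eqref{eq:large} applies. The $t_r$ are nonnegative and at most $|G|\le2^N$, and they are found successively from \eqref{eq:t}. Each value of $h$ is one rank computation over $\F_p$ on a matrix of order at most $(N+1)^2$. Polynomially many such values give $\Hf_d(E)$ and $\cl_{G,d}(E)$ for all $d\le N$. Lemma~\ref{lem:bridge} then gives $\PPC_G(E)$.
\end{proof}

\subsection{One-sided sets}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Hilbert functions and closures depend on $\F$ only through $p$, so we may work over $K$. Identify $M$ with the space of functions on $G$ by its product basis. Then $V_d(G)$ is the image under $u$ of the levels at most $d$.

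Fix a Weyl filtration of $M$, with quotients $\Delta(N-2r_s)$. Lift the lowest vector of the $s$-th quotient to a vector $v_s$ of level $r_s$. The vectors $U_jv_s$ with $0\le j\le N-2r_s$ form a basis of $M$. In particular, the vectors $U_jv_s$ with $r_s+j\le d$ span the levels at most $d$. By \eqref{eq:u}, $V_d(G)$ consists of the vectors
\[
f=\sum_{s:\,r_s\le d}\ \sum_{y=r_s}^N\varphi_s(y)\,U_{y-r_s}v_s,\qquad\varphi_s\in P_{d-r_s+1}.
\]
If $y\in E$ and $r_s\le\min\{d,y\}$, then $y\le N-d\le N-r_s$. So $U_{y-r_s}v_s$ belongs to our basis. The restriction of $f$ to $\ul E$ therefore has the independent coordinates $\varphi_s(y)$, for $y\in E\cap[r_s,N]$. Lemma~\ref{lem:balanced}(a) and \eqref{eq:b} give the formula for $\Hf_d(E)$.

By Lemma~\ref{lem:balanced}(a), the inequality in the theorem says that some $\varphi\in P_{d-r+1}$ vanishes on $E\cap[r,N]$ but not at $w$. Suppose that $f$ vanishes on $\ul E$ but not on $\ul w$. Then every $\varphi_s$ vanishes on $E\cap[r_s,N]$, and $\varphi_s(w)\ne0$ for some $s$ with $r_s\le\min\{d,w\}$. This gives the required $\varphi$.

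Conversely, given $r$ and $\varphi$, choose $x\in\ul w$ and a point $\alpha\le x$ of weight $r$. By Lemma~\ref{lem:sym}, the function $\binom X\alpha\cdot(\varphi\circ\wt)$ lies in $V_d(G)$. Its first factor vanishes on the layers below $r$, so it vanishes on $\ul E$. It is nonzero at $x$, because every $x_i<p$.

Finally, if $E\subseteq[d,N-d]$, then $E\cap[r,N]=E$ for all $r\le d$. So a $\varphi$ that works for some $r$ also works for $r=0$.
\end{proof}

\subsection{Grids with $N\le2p-1$}

For $m\le p-1$, the matrix $B_m$ is the Pascal matrix on $[0,m]$. By Lucas's theorem, this also holds for $m=2p-1$. In these cases $h_m(d,E)=\eta_{d+1}(E\cap[0,m])$ for $d\ge0$.

For the remaining blocks we use a description by polynomials. Let $m=p-1+a$ with $1\le a\le p-1$. Put $Q(Y)=\binom{Y-a}{p-a}\in\F_p[Y]$, whose roots are $a,\dots,p-1$. By the definition of $B_m$, the linear combinations of its rows of weight at most $d$ are the vectors with entries
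\begin{equation}\label{eq:model}
f(y)\quad(y\in I_0),\qquad Q(y)f(y)+g(y)\quad(y\in I_1).
\end{equation}
Here $f$ and $g$ are polynomials with $\deg f\le\min\{d,p-1\}$ and $\deg g\le\min\{d-a,p-1\}$, and a negative bound means that the polynomial is zero.

\begin{proposition}\label{prop:small}
Let $m=p-1+a$ with $1\le a\le p-1$, and let $E\subseteq[0,m]$. Let $\nu_1$ be the number of residues modulo $p$ met by $E$, and put
\[
\nu_2=|E\cap[a,p-1]|+|\{x\in[0,a-1]:x,\,x+p\in E\}|.
\]
Then, for $d\ge0$,
\[
h_m(d,E)=\min\{\nu_1,d+1\}+\min\{\nu_2,\max\{0,d-a+1\}\}.
\]
\end{proposition}

\begin{proof}
Each residue has one column in $I_0$ and one in $I_1$. Let $R_1$ be the set of residues with at least one column of weight in $E$, and let $R_2$ be the set of residues with two. Then $|R_i|=\nu_i$. Moreover, $R_1\setminus R_2\subseteq[0,a-1]$, so $Q$ has no root in $R_1\setminus R_2$, and $\nu_1\le a+\nu_2$.

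Suppose that $d-a+1\le\nu_2$. If \eqref{eq:model} vanishes on the columns of weight in $E$, then $f=g=0$ on $R_2$. This forces $g=0$ by degree, and then $f=0$ on $R_1$. The converse is clear. So the rank is $\min\{\nu_1,d+1\}+\max\{0,d-a+1\}$.

Suppose that $d-a+1>\nu_2$, so that $d+1>\nu_1$. Arbitrary entries can then be attained by interpolation. Choose first the values of $f$ on $R_2$, then the polynomial $g$, and then the values of $f$ on $R_1\setminus R_2$. So the rank is $\nu_1+\nu_2$.
\end{proof}

With Theorems~\ref{thm:H} and~\ref{thm:cl}, this gives counting formulas for all $E$ when $N\le2p-1$. If $\kappa<\lfloor N/2\rfloor$, then $N<2\max_im_i\le2p-2$, so every lopsided grid is in this range.

\section{Solving the covering problems}\label{sec:cover}

\subsection{Nontrivial covers}

Here $p\ge0$ again.

\begin{proof}[Proof of Theorem~\ref{thm:PC}]
\emph{Upper bound.} Let $r\le\kappa$, and suppose that $A=E\cap[r,N-r]$ is not all of $[r,N-r]$. By Lemma~\ref{lem:balanced}(b), some nonzero $\varphi\in P_{\beta(A)+1}$ vanishes on $A$. The interval $[r,N-r]$ is balanced and has at least $\beta(A)+1$ elements. By the same lemma, $\varphi$ does not vanish on all of it.

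Let $G'$ be obtained from $G$ by $r$ contractions. By Lemma~\ref{lem:sym}, the function $y\mapsto\varphi(\wt(y)+r)$ is a nonzero member of $V_{\beta(A)}(G')$. It vanishes on the layers in $E-r$. Applying Lemma~\ref{lem:ops}(b) $r$ times gives a nontrivial cover of $\ul E$ of degree at most $r+\beta(A)$.

\emph{Lower bound.} Let $f\in V_d(G)$ be nonzero and vanish on $\ul E$. Apply Lemma~\ref{lem:ops}(a) for as long as the current function is nonconstant on some layer. By Lemma~\ref{lem:kappa}, this stops after $r\le\kappa$ steps.

We obtain a nonzero function of degree at most $d-r$ on a grid with largest weight $N-2r$. It depends only on the weight, and it vanishes on the layers in $E-r$. In particular, $[r,N-r]\not\subseteq E$. By Lemma~\ref{lem:sym} and translation invariance, some nonzero member of $P_{d-r+1}$ vanishes on $E\cap[r,N-r]$. Lemma~\ref{lem:balanced}(b) gives $d-r\ge\beta(E\cap[r,N-r])$.

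\emph{Running time.} If $p=0$ or $p>N$, then $\beta$ is cardinality on subsets of $[0,N]$, and one scan suffices. Otherwise, form the tree of residue classes modulo $1,p,p^2,\dots$ that meet $[0,N]$, stopping at the first power above $N$. It has $O(\log N)$ depths and at most $N+1$ nodes at each depth.

Insert the elements of $E$ in order of increasing distance from $N/2$, and maintain at each node its value in the recursion for $\beta$ from Lemma~\ref{lem:balanced}(c). This value is $n_1+\cdots+n_{\mu+1}$. Here $n_s$ counts the children of value at least $s$, absent children have value $0$, and $\mu$ is the largest $s\ge0$ with $n_s=p$.

Values never decrease, and the values at any one depth sum to at most $N+1$. A unit increase at a child changes one counter of its parent, and $\mu$ only moves forward. So each depth costs $O(N)$ operations in total. During the process the root takes all the values $\beta(E\cap[r,N-r])$.
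\end{proof}

\subsection{Proper covers and a congruence}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
Put $d=p+c-2$ and $a=p-2$. By Lemma~\ref{lem:bridge}, we must decide whether $\cl_{G,d}(E)=E$. We have $B_N=B_{p-1+a}\otimes B_1$ and $Q(Y)=(Y+1)(Y+2)/2$. Note that $2c\le p-2$, so $c-2<a$.

By \eqref{eq:model}, a combination of the rows of $B_N$ of weight at most $d$ is given by three polynomials with
\[
\deg f_0\le p-1,\qquad\deg f_1\le c-2,\qquad\deg g\le c.
\]
Its entry in column $(y,z)$, where $z\in\{0,1\}$, is $(f_0+zf_1)(y)$ for $y\in I_0$, and $(Qf_0+zQf_1+g)(y)$ for $y\in I_1$. For $x\in[0,p-3]$, the entries are therefore the values at $x$ of the following polynomials.
\[
\begin{array}{c|c|c}
\text{weight }x&\text{weight }x+p&\text{weight }x+2p\\\hline
f_0&f_0+f_1\ \text{ and }\ Qf_0+g&Qf_0+Qf_1+g
\end{array}
\]
The combination vanishes on the columns of weight in $E$ exactly when
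\[
f_0=-f_1,\ \ g=Qf_1\quad\text{on }C,\qquad\qquad f_0=0,\ \ g=-Qf_1\quad\text{on }C'.
\]
The conditions on $f_0$ can always be met, since $f_0$ is an arbitrary function on $\F_p$. Let $Z_C=\prod_{x\in C}(Y-x)$, and define $Z_{C'}$ likewise. By degree, the conditions on $g$ say that $g-Qf_1=\lambda Z_C$ and $g+Qf_1=\lambda'Z_{C'}$ for scalars $\lambda,\lambda'$. Thus
\begin{equation}\label{eq:syz}
2Qf_1=\lambda'Z_{C'}-\lambda Z_C .
\end{equation}
A pair $(\lambda,\lambda')$ arises from a solution exactly when the right side vanishes at $-1$ and $-2$. A nonzero such pair exists exactly when
\[
Z_C(-1)\,Z_{C'}(-2)=Z_C(-2)\,Z_{C'}(-1).
\]
This is the congruence in the theorem.

Suppose that the congruence fails. Then every solution has $f_1=0$, and so $f_0(0)=0$ because $0\in C$. Hence \eqref{eq:jump} fails for $w=0$ and $r=0$. It also fails for $r\ge1$, since no column has weight $-r$. So $0\in\cl_{G,d}(E)\setminus E$.

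Suppose that the congruence holds, and take a solution with $(\lambda,\lambda')\ne(0,0)$. Both scalars are nonzero, since $-1$ is a root of neither $Z_C$ nor $Z_{C'}$. By \eqref{eq:syz}, $f_1$ has no zero on $C\cup C'$. For $x\in C$, the entries of weights $x$ and $x+2p$ are $-f_1(x)$ and $Q(x)f_1(x)$. For $x\in C'$, one entry of weight $x+p$ is $f_1(x)$. All of these are nonzero, so Theorem~\ref{thm:cl} places these weights outside the closure.

Every remaining weight outside $E$ has its residue outside $C\cup C'$. Those weights are excluded from the closure by $\prod_{x\in C\cup C'}(X_1+\cdots+X_n-x)$, which has degree $2c\le d$. Hence $\cl_{G,d}(E)=E$.
\end{proof}

The example after Theorem~\ref{thm:arith} has $p=7$ and $C=\{0,1\}$, with product $1/3=5$. The set $C'=\{2,4\}$ has product $5/8=5$, while $C'=\{2,3\}$ has product $3/5=2$.

\section{Further remarks}\label{sec:rem}

\paragraph{How combinatorial is the answer?} Theorem~\ref{thm:PC} is a counting formula for all $E$. For Hilbert functions and closures, we have counting formulas only in the ranges of Theorem~\ref{thm:one} and Proposition~\ref{prop:small}. Elsewhere our exact formulas contain ranks of the matrices $B_m$. Theorem~\ref{thm:arith} shows that a description valid for all primes must decide equalities of products in $\F_p$. It does not rule out a simpler description for one fixed prime, such as $p=2$.

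\paragraph{Small fields.} Only the statements about $\PPC_G(E)$ assume $|\F|>N$. Over a smaller field, Theorem~\ref{thm:cl} still gives the least degree at which each layer outside $E$ can be separated from $\ul E$. We do not determine the least degree at which one polynomial separates all of them.

\begin{thebibliography}{BE99}
\small

\bibitem[BL13]{BL} C.~Beck and Y.~Li. Represent MOD function by low degree polynomial with unbounded one-sided error. arXiv:1304.0713, 2013.

\bibitem[BE99]{BE} A.~Bernasconi and L.~Egidi. Hilbert function and complexity lower bounds for symmetric Boolean functions. \emph{Inform. and Comput.} 153 (1999), 1--25.

\bibitem[Bie93]{Bier} T.~Bier. Remarks on recent formulas of Wilson and Frankl. \emph{European J. Combin.} 14 (1993), 1--8.

\bibitem[Don93]{D} S.~Donkin. On tilting modules for algebraic groups. \emph{Math. Z.} 212 (1993), 39--60.

\bibitem[DH05]{DH} S.~Doty and A.~Henke. Decomposition of tensor products of modular irreducibles for $\mathrm{SL}_2$. \emph{Q. J. Math.} 56 (2005), 189--207. arXiv:math/0205186.

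\bibitem[FHR09]{FHR} B.~Felszeghy, G.~Heged\H{u}s and L.~R\'onyai. Algebraic properties of modulo $q$ complete $\ell$-wide families. \emph{Combin. Probab. Comput.} 18 (2009), 309--333.

\bibitem[FR03]{FR} K.~Friedl and L.~R\'onyai. Order shattering and Wilson's theorem. \emph{Discrete Math.} 270 (2003), 127--136.

\bibitem[Jan03]{J} J.~C.~Jantzen. \emph{Representations of Algebraic Groups}, second edition. American Mathematical Society, 2003.

\bibitem[LF07]{LF} F.~Liu and K.~Feng. Efficient computation of algebraic immunity of symmetric Boolean functions. In \emph{Theory and Applications of Models of Computation}, LNCS 4484, Springer, 2007.

\bibitem[Pro82]{P} R.~A.~Proctor. Representations of $\mathfrak{sl}(2,\mathbb C)$ on posets and the Sperner property. \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 275--280.

\bibitem[SV21]{SV} S.~Srinivasan and S.~Venkitesh. On vanishing properties of polynomials on symmetric sets of the Boolean cube, in positive characteristic. arXiv:2111.05445, 2021.

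\bibitem[Ven21]{V21} S.~Venkitesh. Covering weight-determined sets of uniform grids by polynomials. arXiv:2111.06993, 2021.

\bibitem[Ven22]{V22} S.~Venkitesh. Covering symmetric sets of the Boolean cube by affine hyperplanes. \emph{Electron. J. Combin.} 29(2) (2022), P2.22.

\bibitem[VP13]{VP} V.~V.~Volkov and F.~V.~Petrov. On the interpolation of integer-valued polynomials. \emph{J. Number Theory} 133 (2013), 4224--4232.

\bibitem[Wil90]{W} R.~M.~Wilson. A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets. \emph{European J. Combin.} 11 (1990), 609--615.

\end{thebibliography}

\end{document}
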